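\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\newcommand{\e}{{\rm e}}

\begin{document}

\title[From the Cauchy two-matrix model to the Bures ensemble]{A short route from the Cauchy two-matrix model to the Bures ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of the Bures ensemble form a Pfaffian point process. Forrester and Kieburg showed that its kernels are sums and differences of the kernels of the Cauchy two-matrix model, which is determinantal. We obtain this theorem by evaluating one block determinant in two ways. The argument works for a general weight and treats even and odd matrix dimensions together. It needs no averages of characteristic polynomials, no boundary values of Cauchy transforms and no prior knowledge that the process is Pfaffian. It also shows that every Bures correlation function is the square root of a Cauchy correlation function at coinciding points. The same linear algebra gives the companion formula for ratios of characteristic polynomials.
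\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A mixed state of an $N$-level quantum system is a positive semi-definite matrix of unit trace. To speak of a typical state one needs a measure on these matrices, and a standard choice is the volume element of the Bures metric~\cite{Bures}. Its eigenvalue density was computed in Refs.~\cite{Hall,SZ}. Once the trace constraint is removed by a Laplace transform, the density becomes
\begin{equation}\label{jpdf}
p(z)\propto\prod_{j=1}^N\alpha(z_j)\prod_{1\le i<j\le N}\frac{(z_j-z_i)^2}{z_j+z_i},\qquad z_j>0,
\end{equation}
with $\alpha(z)=z^a\e^{-z}$ and $a>-1$. We use the name Bures ensemble for Eq.~\eqref{jpdf} with any weight $\alpha$.

Bertola, Gekhtman and Szmigielski~\cite{BGS09} noticed that the squared normalization of Eq.~\eqref{jpdf} is the normalization of a Cauchy two-matrix model. They asked whether the correlation functions are related as well. Forrester and Kieburg~\cite{FK} gave the answer in two forms. Both the $k$-point functions and the averaged ratios of characteristic polynomials are Pfaffians whose entries are linear in the corresponding Cauchy kernels. These are Corollaries~3.6 and~3.4 of Ref.~\cite{FK}, which we quote in its arXiv version. The relation has since been applied to gap probabilities~\cite{WW} and spectral moments~\cite{WHW}. For the link with the BKP hierarchy see Ref.~\cite{WL}.

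The proof in Ref.~\cite{FK} begins with a determinantal formula for ratios of characteristic polynomials in the Cauchy model. Three relations between its entries are found by inverting the antisymmetric part of the moment matrix. In odd dimension that part is singular, so a second calculation with enlarged matrices is required. The sign of the square root is then taken from a separate Pfaffian formula~\cite{KG}. Finally, the correlation functions are extracted by differentiating, passing to the real axis and discarding contact terms. Forrester and Li~\cite{FL} rely on the same formalism for a $\theta$-deformation of the two models.

Our proof of the formula for the correlation functions keeps the identity between the normalizations and omits all of these steps. The reason for the theorem is that the quadratic form of the Cauchy moment matrix is the square of a linear form. A Schur complement merely restricts a quadratic form to a subspace, so it has the same property. The matrix of Cauchy kernels is such a Schur complement. Its determinant is therefore the squared Pfaffian of its antisymmetric part.

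The other ingredients are known. Varying the weight and taking the square root of a determinant is the method of Tracy and Widom~\cite{TW}, see also Rains~\cite{Rains}. Varying it by point masses is a device used by Borodin and Sinclair~\cite{BS}. Block matrices like ours occur in the proof of the Eynard--Mehta theorem by Borodin and Rains~\cite{BR}. For the ratios we use the Cauchy--Vandermonde determinant, as do Refs.~\cite{KG,FK}. Apart from elementary linear algebra, the proofs of our two theorems assume only this determinant, its special case due to Cauchy, and Schur's Pfaffian.

In section~\ref{sec:Cauchy} we fix the notation for the Cauchy two-matrix model. Section~\ref{sec:Bures} contains the results and section~\ref{sec:outlook} some comments. The proofs are given in the appendices, of which \ref{app:A} and \ref{app:B} suffice for the correlation functions.

\section{The Cauchy two-matrix model in brief}\label{sec:Cauchy}

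\subsection{Partition functions}

Let $\mu$ be a real or complex measure on $(0,\infty)$ such that all moments of $|\mu|$ are finite. Point masses are allowed. We define the pairing
\begin{equation}\label{pairing}
\langle f,g\rangle=\iint f(x)\,\frac{2y}{x+y}\,g(y)\,d\mu(x)\,d\mu(y)
\end{equation}
and, for functions $r,r'$ of at most polynomial growth, the partition function
\begin{equation}\label{C-def}
C_N[r,r']=\frac{1}{(N!)^2}\int\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j=1}^N(x_i+y_j)}\prod_{j=1}^N2y_j\,r(x_j)\,r'(y_j)\,d\mu(x_j)\,d\mu(y_j).
\end{equation}
Here $\Delta(x)=\prod_{i<j}(x_j-x_i)$. We write $C_N=C_N[1,1]$ and set $C_0[r,r']=1$, $C_{-1}[r,r']=0$. Because of the factors $2$, our $C_N$ is $2^N$ times the partition function of Ref.~\cite{FK}.

Insert Cauchy's determinant $\det[1/(x_i+y_j)]=\Delta(x)\Delta(y)/\prod_{i,j}(x_i+y_j)$ into Eq.~\eqref{C-def}. By antisymmetry the remaining factor $\Delta(x)\Delta(y)$ may be replaced by $(N!)^2\prod_j(x_jy_j)^{j-1}$. Integrating entry by entry gives
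\begin{equation}\label{C-det}
C_N[r,r']=\det\big[\langle x^pr,\,y^qr'\rangle\big]_{0\le p,q<N}.
\end{equation}
In particular $C_N=\det M$ with the moment matrix $M=[\langle x^p,y^q\rangle]_{0\le p,q<N}$. All integrals converge absolutely because $0<2y/(x+y)<2$.

\subsection{Kernels and correlation functions}

Let $d\mu=\alpha(z)dz$, assume $C_N\neq0$, and put $W(x,y)=2y\,\alpha(x)\alpha(y)/(x+y)$. The four kernels of the model are
\begin{equation}\label{kernels}
\begin{aligned}
K_{00}(x,y)&=\sum_{p,q=0}^{N-1}y^q\,(M^{-1})_{qp}\,x^p,\\
K_{01}(x,x')&=\int W(x,y)K_{00}(x',y)\,dy,\\
K_{10}(y,y')&=\int K_{00}(x,y)W(x,y')\,dx,\\
K_{11}(x,y)&=\iint W(x,y')K_{00}(x',y')W(x',y)\,dx'dy'-W(x,y).
\end{aligned}
\end{equation}
The first one is the usual sum over products of bi-orthonormal polynomials. Up to a transposition and the placement of the weights, Ref.~\cite{BGS09} gives the $(k,l)$-point correlation function as
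\begin{equation}\label{rho-C}
\rho^{\rm C}_{k,l}(x;y)=\det\begin{bmatrix}K_{01}(x_i,x_j)&K_{11}(x_i,y_j)\\ K_{00}(x_j,y_i)&K_{10}(y_i,y_j)\end{bmatrix}.
\end{equation}
It is normalized to have the integral $(N!)^2/[(N-k)!(N-l)!]$.

For $\alpha(z)=z^a\e^{-z}$ the kernels were evaluated in Ref.~\cite[Theorem~2.1]{BGS14}. Put $c=2a+1$ and abbreviate two Meijer G-functions by
\[
G_s(z)=G^{1,1}_{2,3}\left(\left.\begin{matrix}-N-c;\,N\\0;\,-s,-c\end{matrix}\right|z\right),\qquad
\widetilde G_s(z)=G^{2,1}_{2,3}\left(\left.\begin{matrix}-N-c;\,N\\0,-s;\,-c\end{matrix}\right|z\right).
\]
In our normalization the result reads
\begin{equation}\label{Meijer}
\begin{aligned}
2K_{00}(x,y)&=\int_0^1t^c\,G_a(tx)\,G_{a+1}(ty)\,dt,\\
K_{01}(x,x')&=\int_0^1(tx)^c\,\widetilde G_{a+1}(tx)\,G_a(tx')\,dt,\\
K_{10}(y,y')&=\int_0^1(ty')^c\,G_{a+1}(ty)\,\widetilde G_a(ty')\,dt,\\
\tfrac12K_{11}(x,y)&=\int_0^1(txy)^c\,\widetilde G_{a+1}(tx)\,\widetilde G_a(ty)\,dt-\frac{x^ay^{a+1}}{x+y}.
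\end{aligned}
\end{equation}
The right-hand sides are the kernels that appear in Ref.~\cite{FK}. Equations~\eqref{rho-C} and~\eqref{Meijer} concern the Cauchy model alone, and the proofs of theorems~\ref{thm:corr} and~\ref{thm:ratio} do not use them.

\section{The Bures ensemble as a square root}\label{sec:Bures}

The partition function of the Bures ensemble is
\begin{equation}\label{B-def}
B_N[r]=\frac1{N!}\int\prod_{1\le i<j\le N}\frac{(z_j-z_i)^2}{z_j+z_i}\prod_{j=1}^Nr(z_j)\,d\mu(z_j),
\end{equation}
with $B_N=B_N[1]$ and $B_0[r]=1$. In subsection~\ref{sub:square} we square it. We then take the square root, for the correlation functions in subsection~\ref{sub:corr} and for characteristic polynomials in subsection~\ref{sub:ratio}.

\subsection{From Bures to Cauchy}\label{sub:square}

For a square matrix $X$ let $X_-=(X-X^T)/2$. We call $X$ \emph{almost antisymmetric}, with vector $v$, if $X=X_-+vv^T$. Equivalently, $\xi^TX\xi=(v^T\xi)^2$ for all $\xi$. For such a matrix we set
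\begin{equation}\label{pf-def}
\pf(X,v)=\Pf X_-\quad\text{(even size)},\qquad
\pf(X,v)=\Pf\begin{bmatrix}X_-&v\\-v^T&0\end{bmatrix}\quad\text{(odd size)}.
\end{equation}

\begin{lemma}\label{lem}
Let $X$ be almost antisymmetric with vector $v$.
\begin{enumerate}
\item[(i)] We have $\det X=\pf(X,v)^2$.
\item[(ii)] If $X=\left[\begin{smallmatrix}Y&P\\Q&R\end{smallmatrix}\right]$ with $Y$ invertible, then the Schur complement $S=R-QY^{-1}P$ is almost antisymmetric.
\end{enumerate}
\end{lemma}

Part (i) is classical, see Ref.~\cite[\S2]{Chern} for more general factorizations. The lemma applies to the Cauchy model because
\begin{equation}\label{split}
\frac{2y}{x+y}=\frac{y-x}{y+x}+1 .
\end{equation}
Thus every matrix $[\langle f_p,f_q\rangle]$ is almost antisymmetric with vector $(\int f_p\,d\mu)$. For the moment matrix $M$ we call this vector $m$.

\begin{proposition}[\cite{BGS09,FK}]\label{prop}
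For every $\mu$ and $N$ we have $B_N=\pf(M,m)$. Hence $B_N^2=\det M=C_N$.
\end{proposition}

Both statements are proven in appendix~\ref{app:A}. Replacing $d\mu$ by $r\,d\mu$ gives $B_N[r]^2=C_N[r,r]$, which contains Proposition~3.1 of Ref.~\cite{FK}.

\subsection{From Cauchy to Bures: correlation functions}\label{sub:corr}

Let $p$ be the density~\eqref{jpdf}, normalized to one. The $k$-point correlation function is
\begin{equation}\label{rho-def}
\rho^{\rm B}_k(z_1,\dots,z_k)=\frac{N!}{(N-k)!}\int p(z)\,dz_{k+1}\cdots dz_N .
\end{equation}
We combine the Cauchy kernels~\eqref{kernels} into
\begin{equation}\label{abbr}
\begin{aligned}
\Delta K_{00}(x,y)&=K_{00}(x,y)-K_{00}(y,x),\\
\Delta K_{11}(x,y)&=K_{11}(x,y)-K_{11}(y,x),\\
\Sigma K(x,y)&=K_{01}(x,y)+K_{10}(y,x).
\end{aligned}
\end{equation}
The main result is the following theorem of Forrester and Kieburg, which we prove in appendix~\ref{app:B}.

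\begin{theorem}\label{thm:corr}
Let $d\mu=\alpha(z)dz$ and $B_N\ne0$, which is automatic for a positive weight. For $1\le k\le N$ and pairwise different $z_1,\dots,z_k>0$,
\begin{equation}\label{main}
\rho^{\rm B}_k(z)=\frac{(-1)^{k(k-1)/2}}{2^k}\,
\Pf\begin{bmatrix}\Delta K_{11}(z_j,z_i)&\Sigma K(z_i,z_j)\\-\Sigma K(z_j,z_i)&\Delta K_{00}(z_j,z_i)\end{bmatrix}_{1\le i,j\le k},
\end{equation}
where $i$ labels the rows and $j$ the columns of each block.
\end{theorem}

With Eq.~\eqref{Meijer}, whose factors $2$ and $1/2$ cancel in the Pfaffian, this is Corollary~3.6 of Ref.~\cite{FK}.\footnote{The function $R_k$ of Ref.~\cite{FK} is $(N-k)!\,\rho^{\rm B}_k/N!$. Equation~\eqref{main} corrects misprints of the arXiv version in the prefactor and in the order of the arguments of $K_{10}$, of $\Delta K_{11}$ and of the lower left block.} The proof also gives a direct answer to the question raised in Ref.~\cite{BGS09}.

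\begin{corollary}\label{cor:diag}
Under the same assumptions, $\rho^{\rm B}_k(z)^2=\rho^{\rm C}_{k,k}(z;z)$.
\end{corollary}

\subsection{From Cauchy to Bures: characteristic polynomials}\label{sub:ratio}

Let $\kappa_1,\dots,\kappa_k\in\mathbb C\setminus[0,\infty)$ and $\lambda_1,\dots,\lambda_l\in\mathbb C$ be pairwise different, and list them in this order as $u_1,\dots,u_{k+l}$. With $d_u(z)=u-z$ we put
\begin{equation}\label{r-def}
r=\frac{\prod_{j}d_{\lambda_j}}{\prod_{i}d_{\kappa_i}},\qquad
D=\frac{\Delta(\kappa)\Delta(\lambda)}{\prod_{i,j}(\kappa_i-\lambda_j)},\qquad
\varepsilon=(-1)^{k(k-1)/2+l(l-1)/2}.
\end{equation}
Let $n=N+l-k$ if $k+l$ is even and $n=N+l-k+1$ if $k+l$ is odd. The kernels are now Cauchy partition functions. Depending on the types of their arguments they are
\begin{equation}\label{L-def}
\begin{aligned}
2C_n\,L(\kappa,\kappa')&=C_{n+1}[1/d_\kappa,1/d_{\kappa'}]-C_{n+1}[1/d_{\kappa'},1/d_\kappa],\\
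2C_n\,L(\kappa,\lambda)&=-2C_n\,L(\lambda,\kappa)=\frac{C_n[d_\lambda/d_\kappa,1]+C_n[1,d_\lambda/d_\kappa]}{\kappa-\lambda},\\
2C_n\,L(\lambda,\lambda')&=C_{n-1}[d_{\lambda'},d_\lambda]-C_{n-1}[d_\lambda,d_{\lambda'}],\\
2C_n\,\ell(\kappa)&=C_n[1/d_\kappa,1]+C_n[1,1/d_\kappa],\\
2C_n\,\ell(\lambda)&=C_{n-1}[d_\lambda,1]-C_{n-1}[1,d_\lambda].
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:ratio}
Let $N,n\geq0$ and $B_n\neq0$. Then
\begin{equation}\label{ratio}
B_N[r]=\frac{\varepsilon B_n}{D}\times
\begin{cases}
\Pf\,[L(u_i,u_j)],&k+l\text{ even},\\[4pt]
\Pf\begin{bmatrix}L(u_i,u_j)&\ell(u_i)\\-\ell(u_j)&0\end{bmatrix},&k+l\text{ odd}.
\end{cases}
\end{equation}
\end{theorem}

The proof is in appendix~\ref{app:C}. The kernels themselves can be read off from the smallest cases.

\begin{corollary}\label{cor:kernels}
Let $B_n\ne0$, and let $n\geq2$ wherever $B_{n-2}$ occurs. Then
\begin{equation}\label{B-kernels}
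\begin{aligned}
B_nL(\kappa,\kappa')&=(\kappa-\kappa')B_{n+2}[1/(d_\kappa d_{\kappa'})],&\qquad B_n\ell(\kappa)&=B_n[1/d_\kappa],\\
B_nL(\lambda,\lambda')&=(\lambda-\lambda')B_{n-2}[d_\lambda d_{\lambda'}],& B_n\ell(\lambda)&=B_{n-2}[d_\lambda],\\
B_nL(\kappa,\lambda)&=B_n[d_\lambda/d_\kappa]/(\kappa-\lambda).
\end{aligned}
\end{equation}
If $\widehat C_{n-1}$ denotes the integral $C_{n-1}$ with $\sum_j(x_j-y_j)$ inserted, then
\begin{equation}\label{C-hat}
\widehat C_{n-1}=-2B_{n-2}B_n .
\end{equation}
\end{corollary}

Indeed, Eq.~\eqref{B-kernels} lists the cases $k+l\in\{1,2\}$ of the theorem, and Eq.~\eqref{C-hat} is the coefficient of $\lambda^{n-2}$ in the formula for $\ell(\lambda)$.

Theorem~\ref{thm:ratio} and corollary~\ref{cor:kernels} together are Corollary~3.4 of Ref.~\cite{FK}, and the square of Eq.~\eqref{ratio} is Proposition~3.3 there.\footnote{Ref.~\cite{FK} uses $z-u$ in place of $d_u$, which multiplies $B_N[r]$ by $(-1)^{N(k+l)}$. The mixed block $L(\kappa,\lambda)$ is printed there with the opposite sign inside the Pfaffian. The case $k=l=1$ requires the sign given here.} In that work the identities~\eqref{B-kernels} are normalized with the help of $\widehat C$, and the Pfaffian involves $s=\operatorname{sign}\widehat C$. Equation~\eqref{C-hat} converts between the two normalizations and shows that $s=-1$ for every positive weight.

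\section{Discussion and Outlook}\label{sec:outlook}

The passage from a determinantal to a Pfaffian point process rests on Eq.~\eqref{split} and on the stability of almost antisymmetric matrices under Schur complements. We invert the Cauchy moment matrix and never its antisymmetric part. This is why the parity of $N$ plays no role once proposition~\ref{prop} is established.

Appendices~\ref{app:A} and~\ref{app:B} use no special property of the monomials. One may replace $z^p$ by any $\mu$-integrable functions $\phi_p(z)$, and accordingly one factor $\Delta(z)$ in each set of variables by $\det[\phi_{i-1}(z_j)]$. The choice $\phi_p(z)=z^{\theta p}$ gives theorem~\ref{thm:corr} for the deformed ensembles of Ref.~\cite{FL}.

We have not touched the special function side of the problem. For the Laguerre weight, explicit formulas and the hard edge limit follow as in Ref.~\cite{FK}, by inserting the corresponding results for the Cauchy model~\cite{BGS14,FK} into Eqs.~\eqref{main} and~\eqref{ratio}.

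\appendix

\section{Proof of lemma~\ref{lem} and proposition~\ref{prop}}\label{app:A}

For part (i) of the lemma we border the matrix and split off the corner entry,
\[
\det(X_-+vv^T)=\det\begin{bmatrix}X_-&v\\-v^T&1\end{bmatrix}
=\det X_-+\det\begin{bmatrix}X_-&v\\-v^T&0\end{bmatrix}.
\]
Both matrices on the right are antisymmetric. The one of odd size has determinant zero, and the other has determinant $\pf(X,v)^2$.

For part (ii), take any vector $\eta$ and put $\xi=\left[\begin{smallmatrix}-Y^{-1}P\eta\\ \eta\end{smallmatrix}\right]$. Then $X\xi=\left[\begin{smallmatrix}0\\ S\eta\end{smallmatrix}\right]$, so that
\[
\eta^TS\eta=\xi^TX\xi=(v^T\xi)^2 .
\]
This is the square of a linear form in $\eta$. \qed

\medskip
The proposition follows by de Bruijn's argument~\cite{deB}. In the notation~\eqref{pf-def}, Schur's Pfaffian identity (see e.g.\ Ref.~\cite{IOTZ}) reads
\begin{equation}\label{Schur}
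\prod_{1\le i<j\le N}\frac{z_j-z_i}{z_j+z_i}=\pf\left(\Big[\frac{2z_j}{z_i+z_j}\Big]_{1\le i,j\le N},\,(1,\dots,1)^T\right).
\end{equation}
The integrand of $B_N$ is this antisymmetric function times $\Delta(z)/N!$, so the latter factor may be replaced by $\prod_jz_j^{j-1}$. In each term of the expanded Pfaffian every variable occurs in exactly one entry. We can therefore integrate entry by entry. The entry $(i,j)$ becomes $(M_-)_{i-1,j-1}$, and the $i$th entry of the border, if there is one, becomes $m_{i-1}$. Hence $B_N=\pf(M,m)$. Lemma~\ref{lem}(i) and Eq.~\eqref{C-det} give $B_N^2=\det M=C_N$. \qed

\section{Proof of theorem~\ref{thm:corr}}\label{app:B}

Fix $z_1,\dots,z_k$. Let $B_N(t)$ and $M(t)$ be the Bures partition function and the moment matrix of the measure
\[
\mu+t\sum_{i=1}^k\alpha(z_i)\,\delta_{z_i}.
\]
The integrand of Eq.~\eqref{B-def} vanishes when two variables coincide, so each point mass is occupied at most once. There are $N!/(N-k)!$ ways to occupy all of them. Thus $B_N(t)$ is a polynomial of degree at most $k$, and
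\begin{equation}\label{gen}
B_N(t)/B_N=1+\dots+t^k\rho^{\rm B}_k(z).
\end{equation}

For $0\le p<N$ and $1\le i,j\le k$ define the matrices
\[
E_{pi}=z_i^p,\quad\Phi_{pi}=\int W(z_i,y)\,y^p\,dy,\quad\Psi_{pi}=\int x^p\,W(x,z_i)\,dx,\quad\Omega_{ij}=W(z_i,z_j).
\]
Expanding the double integral~\eqref{pairing} gives
\[
M(t)=M+tE\Phi^T+t\Psi E^T+t^2E\Omega E^T .
\]
For $t\neq0$ consider the block matrix
\begin{equation}\label{X}
X=\left[\begin{array}{c|cc}M&\Psi&-E\\ \hline \Phi^T&\Omega&I/t\\E^T&-I/t&0\end{array}\right].
\end{equation}
Since $W(x,y)+W(y,x)=2\alpha(x)\alpha(y)$, it is almost antisymmetric. Its vector consists of $m$, the values $\alpha(z_1),\dots,\alpha(z_k)$ and $k$ zeros. We evaluate $\det X$ in two ways.

The lower right block has determinant $t^{-2k}$ and inverse $\left[\begin{smallmatrix}0&-tI\\tI&t^2\Omega\end{smallmatrix}\right]$. Its Schur complement is therefore $M(t)$, and $\det X=t^{-2k}\det M(t)$.

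By the definitions~\eqref{kernels}, the Schur complement of the upper left block $M$ is $S+J/t$, where
\begin{equation}\label{S}
S=\begin{bmatrix}\Omega-\Phi^TM^{-1}\Psi&\Phi^TM^{-1}E\\-E^TM^{-1}\Psi&E^TM^{-1}E\end{bmatrix}
=\begin{bmatrix}-K_{11}(z_i,z_j)&K_{01}(z_i,z_j)\\-K_{10}(z_i,z_j)&K_{00}(z_j,z_i)\end{bmatrix}
\end{equation}
and $J=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$. This complement has even size, so lemma~\ref{lem} yields $\det X=\det M\,\Pf(S_-+J/t)^2$.

Comparing the two evaluations and applying proposition~\ref{prop} to both measures, we find
\begin{equation}\label{squares}
\left(\frac{B_N(t)}{B_N}\right)^2=\frac{\det M(t)}{\det M}=\Pf(J+tS_-)^2 .
\end{equation}
Two polynomials in $t$ with equal squares agree up to a constant sign. At $t=0$ we see that the sign is $\Pf J=(-1)^{k(k-1)/2}$. By Eq.~\eqref{gen}, the coefficients of $t^k$ now give
\[
\rho^{\rm B}_k(z)=(-1)^{k(k-1)/2}\Pf S_- .
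\]
The matrix in Eq.~\eqref{main} is $2S_-$, which proves the theorem. \qed

\medskip
For corollary~\ref{cor:diag}, note that $S$ is almost antisymmetric because $S+J/t$ is. Hence $\rho^{\rm B}_k(z)^2=\det S$. But $S$ is the matrix in Eq.~\eqref{rho-C} at $x=y=z$ multiplied from the right by $J$, and $\det J=1$. \qed

\section{Proof of theorem~\ref{thm:ratio}}\label{app:C}

We first add a sign to lemma~\ref{lem}(ii). If $S$ has even size and $v'$ is the part of $v$ belonging to $Y$, then
\begin{equation}\label{pf-Schur}
\pf(X,v)=\pf(Y,v')\,\Pf S_- .
\end{equation}
This is a variant of the Pfaffian form of Sylvester's identity~\cite{Knuth}. To prove it, note that the two sides have the same square, by the lemma and $\det X=\det Y\det S$. They are rational functions of the independent entries of $X_-$ and $v$, so they agree up to a constant sign. The sign is $+$, as one sees by taking $P=Q=0$, $v=(v',0)$ and $R$ antisymmetric and invertible.

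\subsection*{A change of basis}
In this step let $n=N+l-k\geq0$, whatever the parity of $k+l$. The polynomials of degree less than $n+k=N+l$, divided by $\prod_id_{\kappa_i}$, form a vector space with the two bases
\[
f=(1,z,\dots,z^{n-1},1/d_{\kappa_1},\dots,1/d_{\kappa_k}),\qquad
g=(r,zr,\dots,z^{N-1}r,h_1,\dots,h_l).
\]
Here the $h_i$ are chosen by interpolation so that $h_i(\lambda_j)=\delta_{ij}$. The first $N$ elements of $g$ span the functions vanishing at all $\lambda_j$. Write $f_p=\sum_qU_{pq}g_q$. The Cauchy--Vandermonde determinant (see e.g.\ Ref.~\cite{BF}) is
\[
\det[f_p(w_q)]=(-1)^{k(k-1)/2}\frac{\Delta(\kappa)\Delta(w)}{\prod_{i,q}(\kappa_i-w_q)} .
\]
At $w=(z_1,\dots,z_N,\lambda_1,\dots,\lambda_l)$ it equals $(-1)^{k(k-1)/2}D\,\Delta(z)\prod_jr(z_j)$. At the same point $[g_p(w_q)]$ is block triangular with determinant $\Delta(z)\prod_jr(z_j)$. Hence
\begin{equation}\label{detU}
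\det U=(-1)^{k(k-1)/2}D .
\end{equation}

\subsection*{The case of even $k+l$}
By Eq.~\eqref{split} the matrix
\[
X=\begin{bmatrix}\langle f_p,f_q\rangle&f_p(\lambda_j)\\-f_q(\lambda_i)&0\end{bmatrix}
\]
is almost antisymmetric with vector $v=(\int f_p\,d\mu,\,0)$. We evaluate $\pf(X,v)$ in two ways.

Passing from $f$ to $g$ is a congruence, which extracts the factor $\det U$. Afterwards each of the last $l$ rows and columns has a single non-zero entry, which pairs $\lambda_j$ with $h_j$. These pairs contribute the sign $(-1)^{l(l-1)/2}$. What remains is the moment matrix of $r\,d\mu$ with its vector, and this contributes $B_N[r]$ by proposition~\ref{prop}. Thus $\pf(X,v)=\varepsilon DB_N[r]$.

On the other hand, the leading $n\times n$ block $Y$ of $X$ is the moment matrix of $\mu$. Equation~\eqref{pf-Schur} and proposition~\ref{prop} therefore give
\begin{equation}\label{even}
\varepsilon DB_N[r]=B_n\Pf S_- ,
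\end{equation}
where the Schur complement $S$ is indexed by $u_1,\dots,u_{k+l}$.

It remains to identify $S$. The number $C_nS(u,u')$ is the determinant of $Y$ bordered by the row $u$ and the column $u'$ of $X$. In it we change the basis of the row functions and of the column functions separately, each time with at most one $\kappa$ and one $\lambda$. Equations~\eqref{detU} and~\eqref{C-det} then give the following values. On the right we list the variables used in each change of basis.
\[
\begin{array}{lcc}
&\text{rows}&\text{columns}\\[2pt]
C_nS(\kappa,\kappa')=C_{n+1}[1/d_\kappa,1/d_{\kappa'}]&\kappa&\kappa'\\[2pt]
C_nS(\kappa,\lambda)=C_n[d_\lambda/d_\kappa,1]/(\kappa-\lambda)&\kappa,\lambda&\text{none}\\[2pt]
C_nS(\lambda,\kappa)=-C_n[1,d_\lambda/d_\kappa]/(\kappa-\lambda)\qquad&\text{none}&\kappa,\lambda\\[2pt]
C_nS(\lambda,\lambda')=C_{n-1}[d_{\lambda'},d_\lambda]&\lambda'&\lambda
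\end{array}
\]
In the last three lines a column of values $f_p(\lambda)$ has become $(0,\dots,0,1)^T$, a row of values $-f_q(\lambda)$ has become $(0,\dots,0,-1)$, and we have expanded along them. For $n=0$ both sides of the last line vanish. Comparison with Eq.~\eqref{L-def} shows that $S_-=[L(u_i,u_j)]$, so Eq.~\eqref{even} is the claim.

\subsection*{The case of odd $k+l$}
Apply the even case with an additional variable $\lambda_{l+1}=\Lambda$. This leaves $n=N+l-k+1$ unchanged. Divide Eq.~\eqref{even} by $-\Lambda^{n-1}$ and let $\Lambda\to\infty$.

To leading order, the new variable multiplies $\varepsilon$ by $(-1)^l$, $D$ by $(-1)^k\Lambda^{l-k}$ and $B_N[r]$ by $\Lambda^N$. The product of these factors is $-\Lambda^{n-1}$, so the left-hand side tends to $\varepsilon DB_N[r]$. On the right we absorb the division into the last row and column of the Pfaffian. By Eq.~\eqref{L-def} we have $-\Lambda^{1-n}L(u_i,\Lambda)\to\ell(u_i)$, which gives the second line of Eq.~\eqref{ratio}. \qed

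\end{document}
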